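\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hR}{\widehat R}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
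The B\'enard--Conway invariant is a signed count of the irreducible $\SU(2)$ representations of a link group with prescribed traces on the meridians. Liu and Saveliev proved that it is a symmetrized multivariable signature when the link has two components and non-zero linking number. We give a short proof of their theorem. An explicit homotopy from a full twist to the identity yields one formula for all crossing changes, which reduces the theorem to the Hopf link. The same argument works for linking number zero and for any number of components.
\end{abstract}

\title[The signature formula for the B\'enard--Conway invariant]{A short proof of the signature formula for the B\'enard--Conway invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Signed counts of $\SU(2)$ representations have been tied to signatures since the work of Lin \cite{Lin}, who treated representations of knot groups that are trace-free on the meridians. Herald \cite{Herald} and Heusener and Kroll \cite{HK} showed that other meridional traces lead to the Levine--Tristram signature.

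B\'enard and Conway \cite{BC} defined the analogous count $h_L$ for a link $L$, with one trace for each component. For two components of linking number one, they expressed it through the Cimasoni--Florens signature $\sigma_L$ \cite{CF}. Liu and Saveliev \cite{LS} then proved the following theorem, of which this paper gives a simpler proof.

\begin{theorem}[Liu--Saveliev]\label{T:main}
Let $L=L_1\cup L_2$ be an oriented ordered link in $S^3$ whose two components have non-zero linking number. Let $(\alpha_1,\alpha_2)\in(0,\pi)^2$ and $\omega_k=e^{2\qi\alpha_k}$. If none of the four points $(\omega_1^{\pm1},\omega_2^{\pm1})$ is a zero of the Alexander polynomial $\Delta_L$, then
\[
h_L(\alpha_1,\alpha_2)\,=\,-\frac12\,\big(\sigma_L(\omega_1,\omega_2)+\sigma_L(\omega_1,\omega_2^{-1})\big).
\]
\end{theorem}

The proof in \cite{LS} rests on the crossing change formula \cite[Proposition 5.10]{BC}, which applies only to crossings of a component with itself. It therefore needs Milnor's classification of two-component links up to link homotopy, and a base case for each linking number. The base cases are the $(2,2\ell)$--torus links, and they are handled by a long calculation with Chebyshev polynomials in the pillowcase.

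We use none of these steps. Instead, we prove directly a formula that covers every crossing. A full twist of two strands acts on representations by conjugating $X_1$ and $X_2$ by their product. For generic $\alpha$ this product is never $-1$, so conjugation by the quaternion
\[
(1-\tau)+\tau X_1X_2,\qquad 0\le\tau\le1,
\]
joins the full twist to the identity. Along this homotopy, the count changes only when an irreducible fixed point runs into an abelian one. This event is detected by a determinant which, up to a non-zero factor, interpolates linearly between the Conway potential functions of the two links. The same two numbers control the change in the signature. Since the linking number is now allowed to change, the only base cases are the two Hopf links, where both sides are zero.

Besides the construction and local constancy of $h_L$ and $\sigma_L$, the proof uses the equivariant Morse lemma and known facts about C-complexes and the potential function. One more paragraph removes the hypotheses on the linking number and on the number of components.

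\begin{theorem}\label{T:general}
Let $L\subset S^3$ be an oriented ordered link of $\mu\ge2$ components and let $\alpha\in(0,\pi)^\mu$. For $\epsilon\in\{\pm1\}^\mu$, put $\omega_\epsilon=(e^{2\qi\epsilon_1\alpha_1},\dots,e^{2\qi\epsilon_\mu\alpha_\mu})$. If $\Delta_L(\omega_\epsilon)\ne0$ for all $\epsilon$, then
\begin{equation}\label{E:main}
h_L(\alpha)\,=\,-\frac14\,\sum_{\epsilon}\,\sigma_L(\omega_\epsilon).
\end{equation}
\end{theorem}

To our knowledge, the cases not covered by Theorem \ref{T:main} are new. At $\alpha=(\pi/2,\dots,\pi/2)$, the right side of \eqref{E:main} is $-2^{\mu-2}$ times the Murasugi signature, by \cite[Proposition 2.5]{CF}. This agrees with the relation, expected in \cite{LS}, between $h_L$ and the instanton homology of Daemi and Scaduto \cite{DS}.

Several ideas below come from earlier work. Induction on crossing changes, with Burau or Gassner matrices describing the braid action near abelian representations, is the method of \cite{Lin,HK,BC}; see also Long \cite{Long}. Following irreducible representations as they emerge from abelian ones in a one-parameter family is the method of Herald \cite{Herald}. Our homotopy is a reparameterized twist flow of Goldman \cite{Goldman}, used in the spirit of Seidel's observation \cite{Seidel} that a squared Dehn twist becomes isotopic to the identity once parameters are perturbed. The sign in Lemma \ref{L:linear} is that of a crossing form, as in Robbin and Salamon \cite{RS}.

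\section{Preliminaries}

Throughout, $L=L_1\cup\dots\cup L_\mu$ is an oriented ordered link with $\mu\ge2$ components. A reader interested only in Theorem \ref{T:main} may take $\mu=2$. We put $s_\epsilon=(e^{\qi\epsilon_1\alpha_1},\dots,e^{\qi\epsilon_\mu\alpha_\mu})$. Powers of tuples are taken coordinatewise, so that $\omega_\epsilon=s_\epsilon^2$.

\subsection{The Cimasoni--Florens signature}
A C-complex for $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of Seifert surfaces for the components, meeting only in clasps and without triple points. We always take $S$ connected. For $\eta\in\{\pm1\}^\mu$, let $A^\eta$ be the matrix of the form $\lk(x^\eta,y)$ on $H_1(S)$, where $x^\eta$ is $x$ pushed off each $S_k$ to the side $\eta_k$. For $\omega\in(S^1\setminus\{1\})^\mu$, the integer $\sigma_L(\omega)$ is the signature of the Hermitian matrix
\[
H(\omega)\,=\,\sum_\eta\,\prod_{k=1}^\mu\,(1-\overline\omega_k^{\,\eta_k})\,A^\eta .
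\]
It is a link invariant \cite{CF,DMO}, and it is locally constant away from the zeros of $\Delta_L$ \cite[Corollary 4.2]{CF}. Since $\sigma_L(\overline\omega)=\sigma_L(\omega)$, the formula of Theorem \ref{T:main} is \eqref{E:main} with $\mu=2$.

\subsection{Braids and the potential function}
Write $L$ as the closure of a braid $\beta$ on $n$ strands, and let $L_{c_k}$ be the component through its $k$-th upper endpoint. The generator $\sigma_k$ is a positive crossing. It acts on the right on the free group $\langle x_1,\dots,x_n\rangle$ by $x_k\mapsto x_kx_{k+1}x_k^{-1}$ and $x_{k+1}\mapsto x_k$, fixing the other generators. The elements $y_k=x_1\cdots x_k$ form another basis, and every braid fixes $y_n$. The reduced Gassner matrix $G_\beta(t)$, where $t=(t_1,\dots,t_\mu)$, consists of the Fox derivatives $\partial(y_k\beta)/\partial y_l$, $1\le k,l\le n-1$, evaluated at $x_m=t_{c_m}$.

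The Conway potential function $\nabla_L(t)$ is an integral Laurent polynomial. It equals $\Delta_L(t^2)$ up to a unit and satisfies $\nabla_L(t^{-1})=(-1)^\mu\,\nabla_L(t)$; see \cite{Hartley}. We need two formulas for it. The first is due to Cimasoni \cite{Cimasoni} (see also \cite{DMO}):
\begin{equation}\label{E:seifert}
\nabla_L(t)\,=\,\sign(S)\,\prod_{k=1}^\mu\,(t_k-t_k^{-1})^{\chi_k-1}\,
\det\Big(-\sum_\eta\,\eta_1\cdots\eta_\mu\;t_1^{\eta_1}\cdots t_\mu^{\eta_\mu}\,A^\eta\Big).
\end{equation}
Here $\sign(S)$ is the product of the signs of the clasps, and $\chi_k$ is the Euler characteristic of $\bigcup_{l\ne k}S_l$. The second is due to Conway and Estier \cite[Theorem 1.1]{CE}:
\begin{equation}\label{E:gassner}
\det\big(I-G_\beta(t^2)\big)\,=\,(-1)^{\mu-1}\,m_\beta(t)\,
\big(t_{c_1}\cdots t_{c_n}-t_{c_1}^{-1}\cdots t_{c_n}^{-1}\big)\,\nabla_L(t).
\end{equation}
The monomial $m_\beta$ has one factor $t_b^{\pm1}$ for each letter $\sigma_k^{\pm1}$ of $\beta$, where $L_b$ contains the lower strand of that crossing. The factor $(-1)^{\mu-1}$ appears because the braids of \cite{CE} are mirror images of ours; it will play no role.

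\subsection{The B\'enard--Conway invariant}
We view $\SU(2)$ as the group of unit quaternions, and orient its Lie algebra $\fg$ by $\qi,\qj,\qk$. Let
\[
R\,=\,\{\,X=(X_1,\dots,X_n)\in\SU(2)^n\mid \Re X_k=\cos\alpha_{c_k}\,\}\,\cong\,(S^2)^n,
\]
and put $P_k=P_k(X)=X_1\cdots X_k$, with $P_0=1$. Evaluating the words $x_k\beta$ at $X$ gives a diffeomorphism $X\mapsto X\beta$ of $R$. It commutes with conjugation and preserves $P_n$. Its fixed points are the representations of $\pi_1(S^3\setminus L)$ with the prescribed traces. Its graph $\Gamma$ and the diagonal $\Lambda$ both lie in
\[
\mathcal H=f^{-1}(1)\subset R\times R,\qquad f(X,Y)=P_n(X)\,P_n(Y)^{-1}.
\]
A tuple is irreducible if it is not abelian, and $f$ is a submersion at irreducible points. A hat denotes the quotient of the irreducible part of a space by the conjugation action of $\SO(3)$. Then $\hH$ is a manifold of dimension $4n-6$. Its submanifolds $\hL$ and $\hG$ are identified with $\hR$ by the first projection, and have dimension $2n-3$.

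We use the orientations of \cite[Section 5.5]{LS}. Writing $\fg$ also for the tangent space of an orbit, they are determined by
\begin{equation}\label{E:orient}
TR=T\hR\oplus\fg,\qquad T(R\times R)=W'\oplus T\hH\oplus\fg,
\end{equation}
where $df\colon W'\to\fg$ is an orientation preserving isomorphism. The sign of an intersection point compares $T\hL\oplus T\hG$ with $T\hH$. It does not depend on the orientation of $R$.

Suppose that $\Delta_L(\omega_\epsilon)\ne0$ for all $\epsilon$. B\'enard and Conway \cite{BC} show that $\hL\cap\hG$ is then compact, and define $h_L(\alpha)$ as the intersection number of $\hL$ with $\hG$. They prove that it depends only on the link and is locally constant in $\alpha$.

\section{The inductive step}\label{S:step}

Call $\alpha$ \emph{generic} if $e^{\qi\alpha_1},\dots,e^{\qi\alpha_\mu}$ are algebraically independent over $\mathbb Q$. Generic points are dense and both sides of \eqref{E:main} are locally constant, so we assume from now on that $\alpha$ is generic. Then no non-zero integral Laurent polynomial vanishes at any $s_\epsilon$. In particular, both sides of \eqref{E:main} are defined for every link with $\nabla_L\ne0$.

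\begin{theorem}\label{T:step}
Let $L$ and $L_+$ be the closures of $\beta$ and $\sigma_1^2\beta$, and suppose that $\nabla_L\ne0$ and $\nabla_{L_+}\ne0$. Then \eqref{E:main} holds for $L$ if and only if it holds for $L_+$.
\end{theorem}

Put $i=c_1$ and $j=c_2$; these may or may not be equal. By the symmetry of the potential function, the numbers
\[
r_\epsilon\,=\,\nabla_{L_+}(s_\epsilon)\,/\,\nabla_L(s_\epsilon)
\]
are real and satisfy $r_{-\epsilon}=r_\epsilon$. Theorem \ref{T:step} is immediate from the next two propositions, which have the same hypotheses.

\begin{proposition}\label{P:h}
$\displaystyle\; h_{L_+}(\alpha)-h_L(\alpha)\,=\,\frac12\sum_{\epsilon\,:\,r_\epsilon<0}\epsilon_i\epsilon_j$.
\end{proposition}

\begin{proposition}\label{P:sigma}
$\displaystyle\; \sum_\epsilon\big(\sigma_{L_+}(\omega_\epsilon)-\sigma_L(\omega_\epsilon)\big)\,=\,-2\sum_{\epsilon\,:\,r_\epsilon<0}\epsilon_i\epsilon_j$.
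\end{proposition}

Proposition \ref{P:h} is proved in Sections \ref{S:local} and \ref{S:intersection}. For $i=j$ it recovers \cite[Proposition 5.10]{BC} at generic $\alpha$. Proposition \ref{P:sigma} is proved in Section \ref{S:signature}.

\section{$\SU(2)$ representations near the abelian ones}\label{S:local}

\subsection{Undoing the full twist}
Since $\cos\alpha_i\ne-\cos\alpha_j$, we have $X_1X_2\ne-1$ everywhere on $R$. Hence the quaternion $g=1-\tau+\tau X_1X_2$ is non-zero for $0\le\tau\le1$, and we can define smooth maps $R\to R$ by
\[
\Theta_\tau(X)=(gX_1g^{-1},\,gX_2g^{-1},\,X_3,\dots,X_n),\qquad F_\tau(X)=\Theta_\tau(X\beta).
\]
They commute with conjugation. As $g$ commutes with $X_1X_2$, the map $\Theta_\tau$ preserves $P_2,\dots,P_n$, and so $F_\tau$ preserves $P_n$. The maps $F_0$ and $F_1$ are the actions of $\beta$ and $\sigma_1^2\beta$.

There are finitely many abelian orbits in $R$. At an abelian point, $\Theta_\tau$ is the identity and $\beta$ permutes the entries. For every $\tau$, the abelian fixed points of $F_\tau$ are therefore the conjugates of
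\[
\rho_\epsilon=(e^{\qi a_1},\dots,e^{\qi a_n}),\qquad a_k=\epsilon_{c_k}\alpha_{c_k}.
\]
The only conjugacies among these points are $\rho_\epsilon\sim\rho_{-\epsilon}$.

\subsection{Local coordinates}
Fix $\epsilon$ and put $\psi_k=a_1+\dots+a_k$. By genericity, $\sin\psi_n\ne0$. Let $N$ be a small neighborhood of $\rho_\epsilon$ in $\{X\in R\mid P_n(X)\in\CC\}$, invariant under conjugation by unit complex numbers. Every point near the orbit of $\rho_\epsilon$ can be conjugated into $N$, uniquely up to this circle action. Thus $N/S^1$ is a neighborhood of $[\rho_\epsilon]$ in $R/\SO(3)$.

For $z=(z_1,\dots,z_{n-1})\in\CC^{n-1}$, set $z_0=z_n=0$ and
\[
q(z)\,=\,\sum_{k=1}^n\,\frac{2\Re(z_k\overline z_{k-1})-(|z_{k-1}|^2+|z_k|^2)\cos a_k}{2\sin a_k}.
\]
We write $q(z,w)$ for the associated Hermitian form, linear in $z$.

\begin{lemma}\label{L:chart}
There are coordinates $z\in\CC^{n-1}$ on $N$, centered at $\rho_\epsilon$, in which conjugation by $e^{\qi\varphi/2}$ is multiplication by $e^{\qi\varphi}$, and
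\[
P_k=e^{\qi\psi_k}+z_k\,\qj+O(|z|^2),\qquad P_n=e^{\qi(\psi_n+q(z))}.
\]
\end{lemma}

\begin{proof}
Write $P_k=\sqrt{1-|z_k|^2}\,e^{\qi\theta_k}+z_k\,\qj$, with $\theta_0=0$ and $\theta_k$ near $\psi_k$. Since $X_k=\overline P_{k-1}P_k$, the equations defining $R$ read
\[
\sqrt{(1-|z_{k-1}|^2)(1-|z_k|^2)}\,\cos(\theta_k-\theta_{k-1})+\Re(z_k\overline z_{k-1})\,=\,\cos a_k .
\]
As $\sin a_k\ne0$, they determine the $\theta_k$ as smooth functions of $z$. So $z$ is a coordinate system on $N$, and the circle acts as stated. Expanding the equations gives $\theta_k=\psi_k+O(|z|^2)$ and $\theta_n=\psi_n+q(z)+O(|z|^4)$.

A vector in the kernel of $q$ satisfies
\[
z_{k-1}\sin a_{k+1}-z_k\sin(a_k+a_{k+1})+z_{k+1}\sin a_k=0,\qquad 1\le k\le n-1.
\]
The solutions of this recursion with $z_0=0$ are $z_k=C\sin\psi_k$, and $z_n=0$ forces $C=0$. Hence $q$ is non-degenerate. By the equivariant Morse lemma \cite[Lemma 4.1]{Wasserman}, an equivariant change of coordinates tangent to the identity makes $\theta_n-\psi_n$ equal to $q$, after shrinking $N$.
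\end{proof}

\subsection{The linearization}
Since $F_\tau$ preserves $P_n$, it maps a neighborhood of $0$ in $N$ into $N$. It preserves $q$ and commutes with the circle action. Its derivative $D_\tau$ at $0$ is therefore complex linear and preserves $q$. A dot will denote $d/d\tau$.

\begin{lemma}\label{L:linear}
The map $D_\tau$ fixes a vector $v\ne0$ if and only if $1-\tau+\tau r_\epsilon=0$. In that case $\ker(D_\tau-I)=\CC v$, and $\Im q(\dot D_\tau v,v)$ is non-zero, of sign $-\epsilon_i\epsilon_j$.
\end{lemma}

\begin{proof}
We have $D_\tau=T_\tau D_0$, where $T_\tau$ is the derivative of $\Theta_\tau$. Put
\[
\gamma=1-\tau+\tau e^{\qi\psi_2},\qquad \lambda(z)=z_1\sin\psi_2-z_2\sin a_1,\qquad e_1=(1,0,\dots,0).
\]
Of the $P_k$, the map $\Theta_\tau$ changes only $P_1$, replacing it with the solution $P_1'$ of $P_1'g=gP_1$. To first order $g=\gamma+\tau z_2\,\qj$, and the $\CC\qj$--part of this equation is $\overline\gamma z_1'+\tau e^{\qi a_1}z_2=\gamma z_1+\tau e^{-\qi a_1}z_2$. Hence
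\begin{equation}\label{E:T}
T_\tau z\,=\,z+\frac{2\qi\tau}{\overline\gamma}\,\lambda(z)\,e_1 .
\end{equation}
So only the first row of $I-D_\tau$ depends on $\tau$, and it becomes affine in $\tau$ when multiplied by $\overline\gamma$. Therefore $\overline\gamma\,\det(I-D_\tau)$ is an affine function of $\tau$.

We find this function from its end values. Right translation turns a tangent vector $z$ into a cocycle $u$ on the free group, with $u(y_k)=e^{\qi\psi_k}z_k\,\qj$. Its values lie in $\CC\qj$, where $x_k$ acts as multiplication by $e^{2\qi a_k}$. We have $u(y_n)=0$ and, by Fox's formula, $u(y_k\beta)=\sum_l\big(\partial(y_k\beta)/\partial y_l\big)\,u(y_l)$. Thus $D_0$ is conjugate to $G_\beta(\omega_\epsilon)$. Likewise, $D_1$ is conjugate to $G_{\sigma_1^2\beta}(\omega_\epsilon)$. Since $m_{\sigma_1^2\beta}(s_\epsilon)=e^{\qi\psi_2}\,m_\beta(s_\epsilon)$, formula \eqref{E:gassner} gives
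\[
\overline\gamma\,\det(I-D_\tau)\,=\,C\,\big((1-\tau)\,\nabla_L(s_\epsilon)+\tau\,\nabla_{L_+}(s_\epsilon)\big)
\]
with a constant $C\ne0$. This proves the first assertion.

If $D_\tau v=v$ and $\lambda(v)=0$, then $T_\tau v=v$ by \eqref{E:T}. It follows that $D_0v=v$, so $v=0$. Thus $\lambda$ is injective on $\ker(D_\tau-I)$, which has dimension at most one.

Finally, \eqref{E:T} gives $\lambda(T_\tau z)=(\gamma/\overline\gamma)\,\lambda(z)$ and
\[
\dot T_\tau z=\frac{2\qi}{\overline\gamma^{\,2}}\,\lambda(z)\,e_1=\frac{2\qi}{|\gamma|^2}\,\lambda(T_\tau z)\,e_1 ,
\]
while the definition of $q$ gives $q(e_1,z)=-\overline{\lambda(z)}/(2\sin a_1\sin a_2)$. If $D_\tau v=v\ne0$, we obtain
\[
q(\dot D_\tau v,v)\,=\,-\,\frac{\qi\,|\lambda(v)|^2}{|\gamma|^2\sin a_1\sin a_2}.
\]
Here $\lambda(v)\ne0$, and $\sin a_1\sin a_2$ has sign $\epsilon_i\epsilon_j$.
\end{proof}

\section{Intersection theory}\label{S:intersection}

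This section proves Proposition \ref{P:h}.

\subsection{The setup}
Let $X\in R$ be irreducible, and let $(\xi,\xi')$ denote a tangent vector to $R\times R$ at $(X,X)$. Then $df(\xi,\xi')=-dP_n(\xi'-\xi)\,P_n^{-1}$. So the difference $\xi'-\xi$ identifies the normal space of $\hL$ in $\hH$ with $K=\ker dP_n\subset T_XR$. Orient $K$ by
\begin{equation}\label{E:K}
T_XR=W\oplus K,
\end{equation}
where the complement $W$ is oriented by the isomorphism $dP_n\,P_n^{-1}\colon W\to\fg$. In the coordinates $(\xi,\xi'-\xi)$ we have
\[
T(R\times R)\,=\,T\hL\oplus\fg\oplus W\oplus K\,=\,(-W)\oplus T\hL\oplus K\oplus\fg ,
\]
because all four summands have odd dimension. We may take $W'=-W$ in \eqref{E:orient}, and hence $T\hH=T\hL\oplus K$ as oriented spaces.

Consider a map to $\hH$ from a compact oriented $(2n-3)$--manifold, sending the boundary off $\hL$. We count its intersections with $\hL$ by the sign of the normal component of its derivative, viewed as a map to $K$. By the last paragraph, this is the sign rule that defines $h_L$. Since $\hL$ is closed in $\hH$, the count vanishes on boundaries and is invariant under homotopies that keep the boundary off $\hL$.

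\subsection{Reduction to the linear case}
Define
\[
\Phi\colon[0,1]\times\hR\to\hH,\qquad \Phi(\tau,[X])=[X,F_\tau(X)].
\]
It meets $\hL$ exactly at the irreducible fixed points of the maps $F_\tau$.

In the coordinates of Lemma \ref{L:chart}, the maps $F_\tau(bz)/b$, $0<b\le1$, extend smoothly to $b=0$ as $D_\tau z$. All of them are equivariant and preserve $q$, hence $P_n$. They equal $D_\tau z+O(|z|^2)$ uniformly in $b$ and $\tau$. By Lemma \ref{L:linear}, $D_0-I$ and $D_1-I$ are invertible. So for a small $\delta>0$, and for $\tau=0$ or $1$, none of these maps has a fixed point with $0<|z|\le\delta$.

Let $Z_\epsilon=\{|z|=\delta\}/S^1\subset\hR$, oriented so that $T\hR=\RR z\oplus TZ_\epsilon$. Let $J_\epsilon$ be the intersection number with $\hL$ of $\Phi$ restricted to $[0,1]\times Z_\epsilon$. The homotopy in $b$ shows that $J_\epsilon$ is also the intersection number of the map
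\begin{equation}\label{E:model}
[0,1]\times Z_\epsilon\to\hH,\qquad (\tau,[z])\mapsto[z,D_\tau z].
\end{equation}

Remove from $R/\SO(3)$ the sets $\{|z|<\delta\}/S^1$, one for each pair $\pm\epsilon$. Remove also the images of invariant tubular neighborhoods of the other abelian orbits, so small that their closures contain no fixed point of any $F_\tau$. What remains is a compact manifold with boundary $M\subset\hR$, whose interior contains the irreducible fixed points of $F_0$ and $F_1$. Apart from pieces on which $\Phi$ misses $\hL$, the oriented boundary of $[0,1]\times M$ is
\[
\{1\}\times M\;-\;\{0\}\times M\;+\;\sum_{\pm\epsilon}\;[0,1]\times Z_\epsilon .
\]
Its total intersection number is zero. Therefore
\begin{equation}\label{E:jump}
h_{L_+}(\alpha)-h_L(\alpha)\,=\,-\sum_{\pm\epsilon}J_\epsilon ,
\end{equation}
where the sum has one term for each pair $\pm\epsilon$.

\subsection{Transversality and the sign}
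If $r_\epsilon>0$, the map \eqref{E:model} misses $\hL$ by Lemma \ref{L:linear}, and $J_\epsilon=0$. If $r_\epsilon<0$, it meets $\hL$ at exactly one point $(\tau,[v])$. We compute the sign of that point.

At $v\in N$, the orbit directions generated by $\qj$ and $\qk$ span an oriented plane $\fm$. The map $dP_n\,P_n^{-1}$ takes the direction generated by $\xi\in\CC\qj$ to $(1-P_n^2)\,\xi$. It thus maps $\fm$ isomorphically onto $\CC\qj$, preserving orientation, and $\fm$ is complementary to $T_vN=\CC^{n-1}$. Reversing the orientation of $R$ reverses both $Z_\epsilon$ and $K$, and does not affect $J_\epsilon$. So we may assume that $T_vR=\CC^{n-1}\oplus\fm$, with the complex orientation on the first summand.

Choose $w$ with $q(w,v)=1$. In \eqref{E:orient} and \eqref{E:K} we then have
\[
\fg=\RR\,\qi v\oplus\fm,\qquad W=\RR w\oplus\fm,\qquad K=\{\,z\mid\Re q(z,v)=0\,\}.
\]
Cancelling $\fm$ gives the oriented decompositions
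\[
\CC^{n-1}\,=\,\RR v\oplus TZ_\epsilon\oplus\RR\,\qi v\,=\,\RR w\oplus K .
\]
Thus $TZ_\epsilon$, which we identify with the Euclidean orthogonal complement of $\CC v$, has its complex orientation. Similarly, $K=\RR\,\qi w\oplus K_0$, where $K_0=\{z\mid q(z,v)=0\}$ has its complex orientation.

The normal component of the derivative of \eqref{E:model} sends $\partial/\partial\tau$ to $\dot D_\tau v$, and equals $D_\tau-I$ on $TZ_\epsilon$. The map $D_\tau-I$ has kernel $\CC v$. It takes values in $K_0$, because $D_\tau$ preserves $q$ and fixes $v$. So it is a complex linear isomorphism $TZ_\epsilon\to K_0$, and preserves orientation. Modulo $K_0$, the vector $\dot D_\tau v$ equals $\Im q(\dot D_\tau v,v)\cdot\qi w$. By Lemma \ref{L:linear}, the intersection is transverse and $J_\epsilon=-\epsilon_i\epsilon_j$. Substituting into \eqref{E:jump} proves Proposition \ref{P:h}. \qed

\begin{example}
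Let $L$ be the positive Hopf link and $L_+$ the $(2,4)$--torus link. Then $r_\epsilon=2\cos(\epsilon_1\alpha_1+\epsilon_2\alpha_2)$. For $\alpha$ near $(\pi/2,\pi/2)$, this is negative exactly when $\epsilon_1=\epsilon_2$. Hence $h_{L_+}(\alpha)=+1$, which agrees with the sign found in \cite[Section 5.5]{LS}.
\end{example}

\section{Multivariable signature and crossing changes}\label{S:signature}

We now prove Proposition \ref{P:sigma} by the usual comparison of C-complexes, following \cite[Section 5]{CF} and \cite[proof of Theorem 3.1]{CCZ}. Fix $\epsilon$ and write $s_\epsilon=(s_1,\dots,s_\mu)$. Let $H$ and $H_+$ be the Hermitian matrices of $L$ and $L_+$ at $\omega_\epsilon$. At $t=\overline s_\epsilon=s_{-\epsilon}$, the matrix inside the determinant in \eqref{E:seifert} equals
\[
-\,H\,\Big/\,\prod_{k=1}^\mu\,(s_k-\overline s_k).
\]
The same holds for $L_+$. In particular, $H$ and $H_+$ are non-singular.

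Suppose that $i=j$. We obtain C-complexes for $L$ and $L_+$ from one for the closure of $\sigma_1\beta$ by attaching a band with a negative or a positive crossing. Each $A^\eta$ for $L_+$ then differs from that for $L$ by $-1$ in a single diagonal entry. So $H_+-H$ is negative semidefinite of rank one, and the signature changes by $0$ or $-2$. Formula \eqref{E:seifert} gives $\det H_+/\det H=r_\epsilon$. The change is therefore $-2=-2\epsilon_i\epsilon_j$ when $r_\epsilon<0$, and $0$ otherwise. Summing over $\epsilon$ gives the proposition in this case.

Suppose that $i\ne j$. We obtain a C-complex for $L_+$ from one for $L$ by adding a positive clasp between $S_i$ and $S_j$. This adds one row and one column to $H$, so the signature changes by the sign of $\det H_+/\det H$. It also lowers $\chi_k$ by one for $k\ne i,j$, and leaves $\chi_i$, $\chi_j$ and $\sign(S)$ unchanged. By \eqref{E:seifert},
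\[
\frac{\det H_+}{\det H}\,=\,-\,(s_i-\overline s_i)(s_j-\overline s_j)\prod_{k\ne i,j}|s_k-\overline s_k|^2\cdot r_\epsilon ,
\]
and $-(s_i-\overline s_i)(s_j-\overline s_j)=4\epsilon_i\epsilon_j\sin\alpha_i\sin\alpha_j$. The signature thus changes by $\epsilon_i\epsilon_j\sign r_\epsilon$. Summing over $\epsilon$ and subtracting $\sum_\epsilon\epsilon_i\epsilon_j=0$ completes the proof. \qed

\section{Proof of Theorems \ref{T:main} and \ref{T:general}}

Call a conjugate of $\sigma_1^{\pm2}$ a \emph{twist}. Twists generate the pure braid group, since adding the relations $\sigma_k^2=1$ to the braid group gives the symmetric group. Conjugate braids have the same closure. So Theorem \ref{T:step} applies whenever a twist is inserted into a braid or deleted from it, provided that both closures have $\nabla\ne0$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\ell=\lk(L_1,L_2)$, and let $\pm$ be its sign. After a conjugation, $\beta$ induces the same permutation as
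\[
\beta_0=\sigma_1\cdots\sigma_{m-1}\,\sigma_m^{\pm2}\,\sigma_{m+1}\cdots\sigma_{n-1},
\]
where $m$ is the number of strands of $L_1$. Hence $\beta=\kappa_1\cdots\kappa_p\,\beta_0$ for some twists $\kappa_1,\dots,\kappa_p$. Each twist contributes $-1$, $0$ or $1$ to the linking number, independently of the others.

Delete the twists one at a time, beginning with those that contribute $\mp1$. The quantity $\pm\lk$ first rises from $|\ell|$ and then falls to $1$, so it is never zero. Since $|\Delta(1,1)|=|\lk|$ for two-component links \cite{Torres}, every link in the sequence has $\nabla\ne0$. By Theorem \ref{T:step}, it remains to check \eqref{E:main} for the closure of $\beta_0$, which is a Hopf link. Its group is abelian, so $h=0$. It has a contractible C-complex, so $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Put $\ell_k=\lk(L_k,L_{k+1})$ for $1\le k<\mu$. If $\ell_k=0$, take a positive twist $\kappa$ between a strand of $L_k$ and a strand of $L_{k+1}$. Conway's relation \cite{Hartley} says that the potential functions of the closures of $\kappa\beta$ and $\kappa^{-1}\beta$ add up to $(t_kt_{k+1}+t_k^{-1}t_{k+1}^{-1})\,\nabla_L$, so one of them is non-zero. Passing to that closure changes $\ell_k$ to $\pm1$ and affects no other linking number. By Theorem \ref{T:step}, we may therefore assume that all the $\ell_k$ are non-zero. Every such link has $\nabla\ne0$, by induction on $\mu$ and the Torres formula \cite{Torres}
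\[
\Delta_L(t_1,\dots,t_{\mu-1},1)\,\doteq\,\Big(\prod_{k<\mu}t_k^{\,\lk(L_k,L_\mu)}-1\Big)\,\Delta_{L\setminus L_\mu}(t_1,\dots,t_{\mu-1}),\qquad\mu\ge3.
\]
Now argue as before, with $c_1\le\dots\le c_n$ and $\beta_0=\sigma_1^{d_1}\cdots\sigma_{n-1}^{d_{n-1}}$. Here $d_m=1$ if $c_m=c_{m+1}$, and $d_m=2\sign\ell_{c_m}$ otherwise. Each twist contributes to at most one $\ell_k$. If we first delete the twists whose contribution has sign opposite to that of $\ell_k$, then no $\ell_k$ ever vanishes. The closure of $\beta_0$ is a connected sum of Hopf links forming a chain. It has a contractible C-complex, so $\sigma=0$. Its group is generated by $\mu$ meridians, each commuting with the next. Their images in $\SU(2)$ are non-central, so they all lie in one maximal torus, and $h=0$.
\end{proof}

\end{document}
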